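\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cla*}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\usepackage{hyperref}

\begin{document}
\title{Ancient solutions of the mean curvature flow with optimal curvature pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension $n\ge2$ and every codimension, the optimal quadratic pinching condition which characterizes the shrinking sphere among complete nonflat ancient solutions of the mean curvature flow. The threshold for $|h|^2/|H|^2$ is $\frac1{n-1}$, except for surfaces of codimension at least three, where it is the value $\frac56$ of the Veronese surface. No bound on the curvature or on the entropy is assumed.
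\end{abstract}

\section{Introduction}

This paper is concerned with the rigidity of ancient solutions of the mean curvature flow in arbitrary codimension. These are families of immersions $\varphi:M^n\times(-\infty,0)\to\R^{n+k}$ satisfying
\begin{equation}\label{MCF}
\frac{\partial\varphi}{\partial t}=H,
\end{equation}
where $H$ is the mean curvature vector, that is, the trace of the second fundamental form $h$. Blowups of singularities are solutions of this kind, and the shrinking sphere is the basic example.

For closed convex hypersurfaces, Huisken and Sinestrari \cite{HS} showed that any uniform pinching of the principal curvatures singles out the sphere. In higher codimension, the usual substitute for this hypothesis is an upper bound on $|h|^2/|H|^2$. Andrews and Baker \cite{AB} proved that such a bound is preserved if it does not exceed $\frac4{3n}$. The corresponding rigidity theorem was found independently by Risa and Sinestrari \cite{RS}, who also required bounded curvature for $t\le-1$, and by Lynch and Nguyen \cite{LN}.

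\begin{thm}[\cite{LN,RS}]\label{known}
A closed ancient solution of \eqref{MCF} with $n\ge2$, $|H|>0$ and $|h|^2\le C_0|H|^2$, for a constant $C_0<\min\{\frac1{n-1},\frac4{3n}\}$, is a family of shrinking spheres.
\end{thm}

Building on Naff's planarity estimate \cite{Na}, Lee, Naff and Zhu \cite{LNZ} later treated noncompact solutions with bounded entropy and polynomial curvature growth. Ruatta \cite{Ru} has classified the space-time proper ancient solutions with $C_0<\frac4{3n}$; see also \cite{IRR} for self-shrinkers and \cite{Ly} for a sharpening of Naff's estimate. For $n\ge10$, Chow \cite{Chow} has found tensorial conditions which reach beyond this range.

The constant in Theorem \ref{known} is optimal for $n\ge4$. For $n=2$ and $n=3$, the results above stop at $\frac23$ and $\frac49$ respectively, because the reaction terms in the evolution of $|h|^2/|H|^2$ have no sign past $\frac4{3n}$. The known obstructions lie much further away: the cylinder $\mathbb S^2\times\R$ has ratio $\frac12$, and the Veronese surface in $\R^5$ has ratio $\frac56$, as pointed out in \cite{AB,LN}.

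Our purpose is to close these gaps. We prove that the sharp threshold is
\begin{equation}\label{cnk}
c(n,k)=\left\{
\begin{aligned}
&\ \frac56 &&\text{if } n=2 \text{ and } k\ge3,\\[3pt]
&\frac1{n-1}\quad &&\text{in all other cases.}
\end{aligned}\right.
\end{equation}
Thus $\frac49$ is replaced by $\frac12$, while $\frac23$ is replaced by $1$ in $\R^4$ and by $\frac56$ in higher codimension. The solution is only required to be complete. We do not claim that the weaker conditions are preserved by the flow, and our proof does not need this. The paper is organized as follows.

In \S2.1 we state the main result, Theorem \ref{main}, and reduce it to the study of closed self-shrinkers. This step follows the rescaling approach of \cite{LN,LNZ}. In \S2.2 we show that the constants are optimal and, for surfaces, we describe the backward limit at the threshold $\frac56$ and give a sharp integral condition. In \S2.3 we deduce a theorem for surfaces evolving in the sphere, which improves results of \cite{RS} and of Lei, Xu and Zhao \cite{LXZ}.

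Section 3 contains the new arguments. In \S3.1 we prove that a nonround self-shrinking two-sphere with $H\ne0$ and nonnegative Gauss curvature satisfies $\int|H|^2\ge48\pi$. For minimal two-spheres in a sphere this is a case of Calabi's area bound \cite{Cal}, and our proof is inspired by the classical use of holomorphic differentials in that setting. The differential we work with is not holomorphic, and we compensate for this by measuring it with a suitable plurisubharmonic function. Self-shrinking surfaces have been studied under other hypotheses in \cite{ASZ} (codimension one, by means of the Hopf differential), in \cite{DGL} (parallel normalized mean curvature) and in \cite{Wa} (entropy). In \S3.2 we treat dimension three by sweeping the pinching region with a continuous family of cones, an idea which comes from the Ricci flow \cite{BW} and is used in a different form in \cite{Chow}.

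\section{High codimension Mean Curvature Flow}

We first fix the notation. The manifold $M$ is connected, without boundary, and of dimension $n\ge2$. We write $M_t=\varphi(M,t)$ and call the solution \emph{complete} if every $M_t$ is complete in the induced metric $g$, and \emph{closed} if $M$ is compact. Components refer to orthonormal frames, and repeated indices are summed. We set $\mathring h=h-\frac1nH g$. When $n=2$, we denote the Gauss curvature by $K$, so that
\begin{equation}\label{gauss}
2K=|H|^2-|h|^2,\qquad |H|^2=4K+2|\mathring h|^2.
\end{equation}
A \emph{self-shrinker} is an immersed submanifold $\Sigma$ satisfying $H=-x^\perp$, where $x$ is the position vector. Equivalently, $\sqrt{-2t}\,\Sigma$ solves \eqref{MCF} up to reparametrization.

Let $\phi:\mathbb S^2\to\mathbb S^4$ be the minimal immersion given by the spherical harmonics of degree two. It multiplies the standard metric by $3$ and factors through $\mathbb{RP}^2$. The immersion $\sqrt2\,\phi$ is a self-shrinker with $|h|^2=\frac56|H|^2$. Any immersion of $\mathbb S^2$ or $\mathbb{RP}^2$ obtained from it by an orthogonal transformation will be called a \emph{Veronese surface}.

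\subsection{Flow in Euclidean space}

Our main result is the following.

\begin{thm}\label{main}
Let $M_t$ be a complete ancient solution of \eqref{MCF} in $\R^{n+k}$, with $n\ge2$ and $k\ge1$. Suppose that
\begin{equation}\label{pinch}
|h|^2\le C_0|H|^2\qquad\text{on } M\times(-\infty,0)
\end{equation}
for some $C_0<c(n,k)$, where $c(n,k)$ is given by \eqref{cnk}. Then $M_t$ is either a static $n$-plane or a family of shrinking spheres.
\end{thm}

The theorem is a consequence of the next four statements. The first two hold in the whole range $C_0<\frac1{n-1}$.

\begin{lem}\label{compact}
A complete connected submanifold $M^n$ immersed in $\R^{n+k}$ with $|h|^2\le C_0|H|^2$, $C_0<\frac1{n-1}$, is either compact or an $n$-plane.
\end{lem}

\begin{prop}\label{blowdown}
Let $M_t$ be a closed ancient solution satisfying \eqref{pinch} with $C_0<\frac1{n-1}$. Every sequence $t_j\to-\infty$ has a subsequence along which $(-2t_j)^{-1/2}M_{t_j}$ converges smoothly, up to reparametrization, to a self-shrinker $\Sigma$ diffeomorphic to $M$. On $\Sigma$ we have $H\neq0$ and $|h|^2\le C_0|H|^2$. If $\Sigma$ is a round sphere, then $M_t$ is a family of shrinking spheres.
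\end{prop}

\begin{prop}\label{dim2}
Let $\Sigma$ be a self-shrinker in $\R^{2+k}$, diffeomorphic to $\mathbb S^2$, whose mean curvature vector vanishes nowhere. If $\Sigma$ is not a round sphere, then $k\ge3$. If in addition $K\ge0$, then
\[
\int_\Sigma|H|^2\,d\mu\ge48\pi,
\]
and equality is possible only if $\Sigma$ is a minimal surface of the sphere $\{|x|^2=2\}$.
\end{prop}

\begin{prop}\label{dim3}
A closed three-dimensional self-shrinker of any codimension with $|h|^2\le\frac12|H|^2$ is a round sphere.
\end{prop}

Let us see how these imply Theorem \ref{main}. If $M$ is not compact, every $M_t$ is a plane by Lemma \ref{compact}, and the flow is static. If $M$ is compact, it suffices to show that a limit $\Sigma$ given by Proposition \ref{blowdown} is round. For $n\ge4$ this follows from Theorem \ref{known} applied to $\sqrt{-2t}\,\Sigma$, and for $n=3$ from Proposition \ref{dim3}. For $n=2$, we have $2K\ge(1-C_0)|H|^2>0$ by \eqref{gauss}. The universal cover $\widetilde\Sigma$ is then diffeomorphic to $\mathbb S^2$, and the Gauss--Bonnet theorem gives
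\begin{equation}\label{GB}
\int_{\widetilde\Sigma}|H|^2\,d\mu\le\frac{8\pi}{1-C_0}.
\end{equation}
Either $k\le2$, or $C_0<\frac56$ and the right hand side is less than $48\pi$. In both cases Proposition \ref{dim2} shows that $\Sigma$ is totally umbilical, hence a round sphere.

Propositions \ref{dim2} and \ref{dim3} are proved in Section 3. Here we prove the other two statements.

\begin{proof}[Proof of Lemma \ref{compact}]
For $n\ge3$ this is known, see \cite{LNZ}, and we recall the argument. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of a normal component $h^\alpha$ of $h$, the Cauchy--Schwarz inequality gives, as in \cite{Chen},
\[
\Big(\sum_l\lambda_l\Big)^2\le(n-1)\Big(\sum_l\lambda_l^2+2\lambda_i\lambda_j\Big),\qquad i\ne j.
\]
The products $\lambda_i\lambda_j$ are the eigenvalues of the contribution of $h^\alpha$ to the curvature operator in the Gauss equation. Summing over $\alpha$, we find that the curvature operator is bounded below by $\frac12(\frac1{n-1}-C_0)|H|^2$. In particular, if $M$ is flat then $h\equiv0$ and $M$ is a plane.

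The scalar curvature is at most $|H|^2$. By a special case of the theorem of Lee and Topping \cite{LT}, a complete manifold of dimension $n\ge3$ whose curvature operator is nonnegative and bounded below by a positive multiple of the scalar curvature is flat or compact. This settles the case $n\ge3$.

Let now $n=2$ and let $M$ be noncompact. Passing to a double cover, we may assume it oriented. Since $K\ge0$, the Cohn-Vossen inequality gives $\int K\,d\mu\le2\pi$, and so $\int|h|^2d\mu<\infty$. For complete oriented surfaces with this property, M\"uller and \v Sver\'ak \cite[\S4]{MS} proved that
\[
\int_M K\,d\mu=2\pi\Big(\chi(M)-\sum_i m_i\Big),
\]
where the positive integers $m_i$ are the multiplicities of the finitely many ends. As $\chi(M)\le1$ and there is at least one end, we obtain $K\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowdown}]
We use the standard compactness theorem for the flow, see \cite{Ba}: a pointed sequence of closed solutions, with bounded base points and with curvature uniformly bounded on compact time intervals, subconverges smoothly to a complete connected solution.

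\begin{cla*}
There is $C>0$ such that $|h|^2\le C/|t|$ for all $t\le-1$.
\end{cla*}

Suppose not. Let $(p_j,s_j)$ maximize $(t+j)(-1-t)|h|^2$ on $M\times[-j,-1]$, and set
\[
\Lambda_j=|h|(p_j,s_j),\qquad \alpha_j=(s_j+j)\Lambda_j^2,\qquad \beta_j=(-1-s_j)\Lambda_j^2.
\]
For every fixed $(p,t)$ with $t<-1$ and all large $j$, we have
\[
\min\{\alpha_j,\beta_j\}\ge\frac{\alpha_j\beta_j}{\alpha_j+\beta_j}\ge\frac{t+j}{j-1}\,(-1-t)|h|^2(p,t).
\]
Hence $\alpha_j,\beta_j\to\infty$. The flows $\Lambda_j\big(\varphi(\cdot,s_j+\Lambda_j^{-2}s)-\varphi(p_j,s_j)\big)$ satisfy $|h|^2\le\frac{\alpha_j\beta_j}{(\alpha_j+s)(\beta_j-s)}$ for $s\in(-\alpha_j,\beta_j)$. They therefore subconverge to a complete solution defined for all $s\in\R$, which satisfies \eqref{pinch} and has $|h|=1$ at some point. It is closed by Lemma \ref{compact}. But a closed solution cannot exist for all positive times, since $(\partial_t-\Delta)|x|^2=-2n$. The claim follows.

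Integrating \eqref{MCF}, we also get $|\varphi|\le C'\sqrt{|t|}$ for $t\le-1$. Let $r_j=\sqrt{-2t_j}$. Both estimates are inherited by the flows $r_j^{-1}\varphi(\cdot,r_j^2t)$, which subconverge to a complete solution $\Sigma_t$, $t<0$, satisfying \eqref{pinch}. Each $\Sigma_t$ is contained in a ball, so it is not a plane, and by Lemma \ref{compact} it is compact. Since $M$ is connected, the convergence takes place on all of $M$.

By Huisken's monotonicity formula \cite{Hu}, the integral $\int_{M_t}|t|^{-n/2}e^{|x|^2/4t}d\mu$ is nonincreasing, so it has a limit as $t\to-\infty$. The same integral is therefore constant along $\Sigma_t$, and the formula shows that $\Sigma=\Sigma_{-1/2}$ is a self-shrinker. We will check in Section 3, after \eqref{shr}, that $H\ne0$ on $\Sigma$.

Finally, assume that $\Sigma$ is round, and take any $c\in(\frac1n,\frac4{3n}]$. Then $|h|^2<c|H|^2$ on $M_{t_j}$ for all large $j$. This inequality is preserved by the flow \cite[Theorem 2]{AB}, so it holds for all $t<0$. Letting $c\to\frac1n$, we find that every $M_t$ is totally umbilical.
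\end{proof}

\subsection{The limit case}

For no pair $(n,k)$ does Theorem \ref{main} hold with $C_0=c(n,k)$, even among closed solutions. If $n=2$ and $k\ge3$, the shrinking Veronese surface is a counterexample. In the other cases we can take the cylinder $\mathbb S^{n-1}\times\R$ or, for a closed example, the ancient ovals of \cite{Wh,HH} asymptotic to it. The ovals satisfy $|h|^2\le\frac1{n-1}|H|^2$, by convexity if $n=2$, and by the estimate for uniformly two-convex ancient solutions in \cite[\S5]{HS} if $n\ge3$.

We do not classify the solutions with $C_0=c(n,k)$. For surfaces, however, the Veronese surface is the only obstruction at the threshold $\frac56$, and the pointwise bound can be traded for a sharp integral one.

\begin{thm}\label{limit}
Let $M_t$ be a closed two-dimensional ancient solution satisfying \eqref{pinch} with $C_0<1$, and suppose that it is not a family of shrinking spheres.
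\begin{enumerate}
\item We have $\displaystyle\liminf_{t\to-\infty}\int_{M_t}|H|^2d\mu\ge24\pi\chi(M)$.
\item If $C_0=\frac56$, then every limit $\Sigma$ in Proposition \ref{blowdown} is a Veronese surface.
\end{enumerate}
\end{thm}

\begin{proof}
No limit $\Sigma$ is round, and each has $K>0$. The first statement follows from Proposition \ref{dim2} applied to $\widetilde\Sigma$, since the integral is scale invariant and the covering has degree $2/\chi(M)$. If $C_0=\frac56$, equality must hold both in \eqref{GB} and in Proposition \ref{dim2}. Then $\widetilde\Sigma$ is minimal in $\{|x|^2=2\}$ and $K\equiv\frac1{12}|H|^2=\frac16$. Minimal two-spheres of constant curvature in a sphere are given by spherical harmonics \cite{Cal}, and this value of $K$ corresponds to degree two.
\end{proof}

\begin{rmk}
The second case is not limited to homothetic solutions. Define $u=u(t)>0$ by $u^2+u^6=-4t$ and let
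\[
\varphi(p,t)=\big(u\,p,\ u^3\phi(p)\big)\in\R^3\times\R^5,\qquad p\in\mathbb S^2.
\]
Immersions of this form also appear in \cite{Chow}. The induced metric is $u^2+3u^6$ times the standard one, and the two components are eigenfunctions of the standard Laplacian with eigenvalues $2$ and $6$. It follows that $\varphi$ solves \eqref{MCF} and that
\[
\frac{|h|^2}{|H|^2}=\frac{1+15u^4}{2+18u^4}<\frac56.
\]
So the uniform bound in Theorem \ref{main} cannot be replaced by a strict pointwise inequality.
\end{rmk}

\subsection{Flow of surfaces in the sphere}

For closed ancient surfaces in the unit sphere $\mathbb S^{2+k}$, $k\ge2$, rigidity is known under a condition $|h|^2\le\alpha|H|^2+\beta$ in the following cases: $\alpha=\frac2{4-\beta}$ and $\beta<\frac{12}{13}$, by \cite{RS}; $\alpha=\frac12$ and $\beta<\frac43$, or $\alpha=\frac23$ and $\beta<\frac65$ ($\beta<\frac43$ if $k=2$), by \cite{LXZ}. The next theorem contains all of them. The bound on $\beta$ is optimal, because of the static solution $\phi$.

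\begin{thm}\label{sphere}
Let $M_s$, $s\in(-\infty,0)$, be a closed two-dimensional ancient solution of the mean curvature flow in $\mathbb S^{2+k}$. If $|h|^2\le\alpha|H|^2+\beta$ for all $s$, with $\alpha<1$ and $\beta<\frac43$, then $M_s$ is either totally geodesic or a family of shrinking totally umbilical spheres.
\end{thm}

\begin{proof}
For $t<0$, set $r=\sqrt{1-4t}$ and $s=-\frac12\log r$. Then $\bar M_t=rM_s$ solves \eqref{MCF} in $\R^{3+k}$, with
\[
r^2|\bar h|^2=|h|^2+2,\qquad r^2|\bar H|^2=|H|^2+4.
\]
Thus $\bar M_t$ satisfies \eqref{pinch} with $C_0=\max\{\alpha,\frac{\beta+2}4\}<1$. A limit $\Sigma$ given by Proposition \ref{blowdown} lies in $\{|x|^2=2\}$, so its mean curvature vector is $-x$. This means that the mean curvature of $M_s$ in the sphere tends to zero along the corresponding times. Therefore the ratio $|\bar h|^2/|\bar H|^2$ is at most $\frac{\beta+2}4<\frac56$ on $\Sigma$. By \eqref{GB} and Proposition \ref{dim2}, $\Sigma$ is round. Hence every $\bar M_t$ is a round sphere, and every $M_s$ is totally umbilical.
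\end{proof}

\section{Self-shrinkers with pinched curvature}

In this section $\Sigma$ is a closed self-shrinker and $X$ is the tangential part of $x$. Differentiating $x=X-H$, we obtain
\begin{equation}\label{shr}
\nabla_iX_j=\delta_{ij}-H\cdot h_{ij},\qquad\nabla_i^\perp H=h_{ij}X_j.
\end{equation}
If $|h|^2\le C_0|H|^2$, the second identity gives $|\nabla^\perp H|\le C|H|$. By Gronwall's lemma, $H$ vanishes either everywhere or nowhere, and the first possibility is excluded by compactness. We may therefore assume $H\ne0$ from now on, and we set
\[
m=|H|,\qquad\nu=\frac Hm,\qquad\omega_i=\nabla_i^\perp\nu,\qquad h=A\,\nu+B.
\]
Here $A$ is real valued with trace $m$, while $B$ is traceless and takes values in the orthogonal complement $V$ of $\nu$ in the normal bundle. We denote by $\nabla'$ the connection induced on $V$, and by $\mathring A$ the traceless part of $A$. We also write
\[
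a=|\mathring A|^2,\qquad b=|B|^2,\qquad\text{so that}\qquad|\mathring h|^2=a+b.
\]

\subsection{Surfaces}

We begin with a general lemma, which extends the vanishing of holomorphic quadratic differentials on the two-sphere.

\begin{lem}\label{degree}
Let $\Sigma$ be an oriented Riemannian two-sphere and let $V\to\Sigma$ be a Euclidean vector bundle with a metric connection. Let $R'=R'(e_1,e_2)$ be its curvature and $\|R'\|$ the operator norm. Suppose that $B$ is a smooth traceless symmetric $2$-tensor with values in $V$, which is nonzero almost everywhere. Suppose also that, in orthonormal frames, the components of $\dv B$ are linear combinations of $B_{11}$ and $B_{12}$ with uniformly bounded coefficients. Then
\[
\int_\Sigma\|R'\|\,d\mu\ge8\pi.
\]
\end{lem}

\begin{proof}
Let $N$ be the rank of $V$, and denote by a dot the complex bilinear product on $\mathbb C^N$. For $\gamma\in(0,1)$ and $z\in\mathbb C^N\setminus\{0\}$, we define
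\[
\xi=|z|^2,\qquad w=|z\cdot z|^2,\qquad\varrho=\sqrt{\xi^2-\gamma w},\qquad\Phi(z)=\log(\xi+\varrho).
\]
For $\gamma=1$ this would be the logarithm of the square of the classical Lie norm. The function $\Phi$ is smooth and $O(N)$-invariant, and $\Phi(\mu z)=\Phi(z)+\log|\mu|^2$ for $\mu\in\mathbb C\setminus\{0\}$. We set
\[
\partial\Phi(v)=\frac{\partial\Phi}{\partial z^p}\,v^p,\qquad L(v)=\frac{\partial^2\Phi}{\partial z^p\partial\bar z^q}\,v^p\bar v^q,
\]
with the derivatives computed at $z$. By homogeneity, $\partial\Phi(z)=1$ and $L(v+\mu z)=L(v)$.

\begin{cla*}
At every $z\neq0$, for every $v\in\mathbb C^N$ and every real skew-symmetric matrix $R$,
\begin{equation}\label{levi}
L(v)\ge0,\qquad L(\bar z)\le\sqrt{1-\gamma},\qquad|\partial\Phi(Rz)|\le\|R\|.
\end{equation}
\end{cla*}

We may assume $|z|=1$. Regarding $\Phi$ as a function of $\xi$ and $w$, we find $\Phi_\xi=1/\varrho$ and $w\Phi_w=\frac12-\frac\xi{2\varrho}$. If $\bar z\cdot v=0$, it follows that
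\[
L(v)=\Phi_\xi|v|^2+4(w\Phi_w)_w|z\cdot v|^2=\frac{(1-\gamma w)|v|^2-\gamma|z\cdot v|^2}{\varrho^3}.
\]
Let $v_0=\bar z-(\bar z\cdot\bar z)z$. Then $\bar z\cdot v_0=0$, $|v_0|^2=1-w$ and $z\cdot v=\bar v_0\cdot v$. Hence $L(v)\ge(1-\gamma)|v|^2/\varrho^3$, with equality for $v=v_0$. This proves the first inequality. Since $\varrho^2\ge\max\{1-w,1-\gamma\}$, it also gives
\[
L(\bar z)=L(v_0)=\frac{(1-\gamma)(1-w)}{\varrho^3}\le\sqrt{1-\gamma}.
\]
For the last inequality, write $z=z_1-iz_2$ with $z_1,z_2$ real. As $z\cdot Rz=0$, we have $\partial\Phi(Rz)=\bar z\cdot Rz/\varrho$. Moreover,
\[
|\bar z\cdot Rz|=2|Rz_1\cdot z_2|\le2\|R\|\,|z_1\wedge z_2|=\|R\|\sqrt{1-w}\le\|R\|\varrho,
\]
and the claim is proved.

Now choose local orthonormal frames for $V$ and for $T\Sigma$, the latter oriented, and put
\[
\psi=B_{11}-iB_{12},\qquad\nabla_l\psi=\nabla'_lB_{11}-i\nabla'_lB_{12},\qquad\nabla_\pm\psi=\nabla_1\psi\pm i\nabla_2\psi,
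\]
where $\nabla'_lB_{ij}$ are the components of the covariant derivative of $B$. Our hypothesis and the Ricci identity give
\begin{align}
\nabla_+\psi&=(\dv B)_1-i(\dv B)_2=q_1\psi+q_2\bar\psi,\label{dbar}\\
\nabla_1\nabla_2\psi-\nabla_2\nabla_1\psi&=2iK\psi+R'\psi,\label{ricci}
\end{align}
with $|q_1|,|q_2|\le C$.

Let $f_j:\R\to\R$ be smooth, with $0\le f_j''\le2$, $f_j'=0$ on $(-\infty,-j-1]$ and $f_j'=1$ on $[-j,\infty)$. Then $\Psi=f_j\circ\Phi$ extends smoothly to $\mathbb C^N$, and its Levi form is
\[
L_\Psi(v)=f_j'\,L(v)+f_j''\,|\partial\Phi(v)|^2\ge0.
\]
A change of frames acts on $\psi$ by an element of $U(1)\times O(N)$, under which $\Psi$ is invariant. Therefore $\eta(e_l)=\im\partial\Psi(\nabla_l\psi)$, with the derivative of $\Psi$ taken at $z=\psi$, defines a smooth $1$-form on all of $\Sigma$. Computing in frames which are parallel at the given point, we obtain
\[
d\eta(e_1,e_2)=\tfrac12L_\Psi(\nabla_-\psi)-\tfrac12L_\Psi(\nabla_+\psi)+\im\partial\Psi(\nabla_1\nabla_2\psi-\nabla_2\nabla_1\psi).
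\]
The first term is nonnegative. By \eqref{levi} and \eqref{dbar}, we have $L(\nabla_+\psi)=|q_2|^2L(\bar\psi)\le C^2\sqrt{1-\gamma}$. By \eqref{dbar} and homogeneity, $|\partial\Phi(\nabla_+\psi)|^2$ is bounded by a constant $C_\gamma$. Using \eqref{ricci} and Stokes' theorem, we arrive at
\[
0\ge\int_\Sigma\Big[f_j'(\Phi(\psi))\Big(2K-\|R'\|-\tfrac12C^2\sqrt{1-\gamma}\Big)-\tfrac12C_\gamma f_j''(\Phi(\psi))\Big]d\mu.
\]
As $j\to\infty$, we have $f_j'(\Phi(\psi))\to1$ and $f_j''(\Phi(\psi))\to0$ boundedly almost everywhere. Letting then $\gamma\to1$, we conclude that $\int\|R'\|\,d\mu\ge2\int K\,d\mu=8\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim2}]
Let $T=X/m$. Identities \eqref{shr} become
\begin{equation}\label{shrT}
\nabla_im=m(AT)_i,\qquad\omega_i=B_{ij}T_j,\qquad\nabla_iT_j=\frac{\delta_{ij}}m-A_{ij}-(AT)_iT_j.
\end{equation}
If $B\equiv0$, then $\omega=0$, and $T\Sigma\oplus\R\nu$ is a fixed three-dimensional subspace containing $\Sigma$. In this case $\Sigma$ is round, by Huisken's theorem \cite[Theorem 4.1]{Hu} on closed mean convex self-shrinking hypersurfaces. So we can assume $B\not\equiv0$. Being minimal for the metric $e^{-|x|^2/2}dx^2$, the surface is real analytic, and thus $B\ne0$ almost everywhere.

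The components of the traced Codazzi equation $\nabla^\perp_ih_{ij}=\nabla^\perp_jH$ along $\nu$ and along $V$ are
\begin{equation}\label{codazzi}
\nabla_iA_{ij}=\nabla_jm+B_{ij}\cdot\omega_i,\qquad\nabla'_iB_{ij}=(m\delta_{ij}-A_{ij})\,\omega_i.
\end{equation}
Since $\omega_i=B_{ij}T_j$, the second equation shows that Lemma \ref{degree} applies to $B$.

To compute the curvature of $V$, let $u\wedge v$ denote the map $y\mapsto(y\cdot v)u-(y\cdot u)v$. The Ricci equation for the normal bundle and the Gauss equation for its subbundle $V$ give
\[
R'=B_{1l}\wedge B_{2l}+\omega_1\wedge\omega_2=(2+|T|^2)\,B_{11}\wedge B_{12}.
\]
If $k=2$, then $V$ has rank one and $R'=0$, which contradicts the lemma. Hence $k\ge3$. Since $\|B_{11}\wedge B_{12}\|\le\frac12(|B_{11}|^2+|B_{12}|^2)=\frac b4$, the lemma yields
\begin{equation}\label{estb}
\int_\Sigma\Big(b+\tfrac12b\,|T|^2\Big)d\mu\ge16\pi.
\end{equation}

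The term containing $T$ will be absorbed by the integral of $a$. In dimension two,
\[
B_{ij}\cdot B_{il}=\tfrac b2\,\delta_{jl},\qquad(m\,\mathrm{Id}-A)A=(\det A)\,\mathrm{Id},\qquad K=\det A-\tfrac b2.
\]
From \eqref{shrT} and \eqref{codazzi} we get $\nabla_i\mathring A_{ij}=\frac m2(AT)_j+\frac b2T_j$, and then
\begin{align*}
\dv(\mathring AT)&=\tfrac m2\langle AT,T\rangle+\tfrac b2|T|^2-a-\langle AT,\mathring AT\rangle\\
&=-a+\big(\det A+\tfrac b2\big)|T|^2=-a+(K+b)|T|^2.
\end{align*}
Therefore $\int a\,d\mu=\int(K+b)|T|^2d\mu$. Combining this with \eqref{gauss} and \eqref{estb}, we obtain
\[
\int_\Sigma|H|^2d\mu=16\pi+2\int_\Sigma(a+b)\,d\mu\ge48\pi+\int_\Sigma(2K+b)|T|^2d\mu.
\]
If $K\ge0$, this is the desired inequality. Since $b>0$ almost everywhere, equality forces $X\equiv0$. Then $H=-x$, and $|x|^2=2$ by the trace of the first identity in \eqref{shr}. Thus $\Sigma$ is minimal in that sphere.
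\end{proof}

\subsection{Dimension three}

We now let $n=3$ and work on the flow generated by $\Sigma$. The pinching condition reads $a+b\le\frac16m^2$. To improve the reaction terms we give a larger weight to $B$, and consider
\begin{equation}\label{defQ}
Q=a+\theta b-d\,m^2=|h|^2+\lambda|B|^2-c|H|^2,\qquad\lambda=\theta-1,\quad c=\tfrac13+d.
\end{equation}
The parameters $(\theta,d)$ will vary on the connected curve $\Gamma=\Gamma_1\cup\Gamma_2$, where
\[
\Gamma_1=\Big\{\tfrac54\le\theta\le2,\ \ d=\frac{25\,\theta}{96(2\theta-1)}\Big\},\qquad\Gamma_2=\Big\{\theta=2,\ \ 0<d\le\tfrac{25}{144}\Big\}.
\]

Let $Z_{ijl}=\nabla^\perp_lh_{ij}\cdot\nu$ and $W=\nabla^\perp h-Z\nu$. Both tensors are totally symmetric, with traces $\zeta:=\nabla m$ and $m\omega$ respectively. We set $Y_{ijl}=B_{ij}\cdot\omega_l$ and, denoting by $B^\alpha$ the components of $B$ in a frame of $V$,
\begin{gather*}
\tau=\sum_\alpha\langle A,B^\alpha\rangle^2,\qquad\rho=\sum_\alpha|[A,B^\alpha]|^2,\\
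\widehat R=\sum_{\alpha,\beta}\Big(\langle B^\alpha,B^\beta\rangle^2+|[B^\alpha,B^\beta]|^2\Big).
\end{gather*}
The evolution equations computed in \cite{AB} and in \cite[Proposition 3.2]{Na} are
\begin{align*}
\tfrac12(\partial_t-\Delta)|h|^2&=|A|^4+2\tau+2\rho+\widehat R-|Z|^2-|W|^2,\\
\tfrac12(\partial_t-\Delta)|H|^2&=m^2|A|^2-|\zeta|^2-m^2|\omega|^2,\\
\tfrac12(\partial_t-\Delta)|B|^2&=\rho+\widehat R-|\nabla^\perp B|^2+2\langle\nabla A-m^{-1}A\otimes\zeta,Y\rangle.
\end{align*}
Here $\nabla A=Z+Y$ and $\nabla^\perp B=W-A\otimes\omega-Y\nu$. By scaling, we may perform pointwise computations assuming $m=1$. Then
\begin{equation}\label{evQ}
\tfrac12(\partial_t-\Delta)Q=\mathcal R-\mathcal G,
\end{equation}
where
\begin{align*}
\mathcal R&=|A|^2Q-\theta|A|^2b+2\tau+(\theta+1)\rho+\theta\widehat R,\\
\mathcal G&=|Z|^2+|W|^2-c\big(|\zeta|^2+|\omega|^2\big)\\
&\qquad+\lambda\Big(|W-A\otimes\omega|^2-|Y|^2-2\langle Z-A\otimes\zeta,Y\rangle\Big).
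\end{align*}

\begin{lem}\label{reaction}
Let $(\theta,d)\in\Gamma$. At a point where $m=1$, $a+b\le\frac16$ and $Q\le0$, we have $\mathcal R\le\frac43|Q|$. If moreover $a=0$, then $\mathcal R\le-\frac\theta{12}b$.
\end{lem}

\begin{proof}
In a frame which diagonalizes $A$, we have, as in \cite{AB},
\[
\tau\le a\sum_i|B_{ii}|^2,\qquad\rho\le2a\sum_{i\ne j}|B_{ij}|^2.
\]
Hence $\sigma:=\tau+\rho\le2ab$. We also use the inequality of Li and Li \cite{LL}, valid for any finite family of symmetric matrices:
\[
\sum_{\alpha,\beta}\Big(\langle E_\alpha,E_\beta\rangle^2+|[E_\alpha,E_\beta]|^2\Big)\le\frac32\Big(\sum_\alpha|E_\alpha|^2\Big)^2.
\]
Applied to the family formed by $\sqrt s\,\mathring A$ and the $B^\alpha$, with $s\ge0$, it gives
\[
\widehat R+2s\sigma\le\tfrac32(sa+b)^2-s^2a^2=b^2+4sab+\tfrac12(b-sa)^2.
\]
If $s\le\frac34$, then $\theta+1-2\theta s\ge0$, because $\theta\le2$. Thus
\begin{align*}
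2\tau+(\theta+1)\rho+\theta\widehat R&\le\theta(\widehat R+2s\sigma)+(\theta+1-2\theta s)\sigma\\
&\le\theta b^2+2(\theta+1)ab+\tfrac\theta2(b-sa)^2.
\end{align*}
The best choice of $s\in[0,\frac34]$ gives $(b-sa)^2=(b-\frac34a)_+^2\le b\,(b-\frac34a)_+$. Using $|A|^2=\frac13+a$, $Q\le0$ and $b\le\frac16-a$, we deduce
\[
\mathcal R\le b\Big[\theta\big(a+b-\tfrac13\big)+2a+\tfrac\theta2\big(b-\tfrac34a\big)_+\Big]\le b\,\ell(a),
\]
where
\[
\ell(a)=2a-\tfrac\theta6+\tfrac\theta2\big(\tfrac16-\tfrac74a\big)_+.
\]
We have $\ell(0)=-\frac\theta{12}$, which proves the second statement. Since $\frac\theta{12}\ge\frac5{48}>\frac2{21}$, we also have $\ell(a)=2(a-\frac\theta{12})$ for $a\ge\frac\theta{12}$. By convexity, $\ell(a)\le2(a-\frac\theta{12})_+$ for all $a\ge0$.

On $\Gamma_2$, we have $a\le\frac16=\frac\theta{12}$, so $\mathcal R\le0$. On $\Gamma_1$, the inequality $(2\theta-1)(3-\theta)\le\frac{25}8$ shows that $d\ge\frac1{12}\theta(3-\theta)$. From $Q\le\frac\theta6-\lambda a-d$ we then obtain
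\[
\lambda\Big(a-\frac\theta{12}\Big)\le\frac{\theta(3-\theta)}{12}-d-Q\le|Q|.
\]
As $\lambda\ge\frac14$ and $b\le\frac16$, it follows that $\mathcal R\le\frac43|Q|$.
\end{proof}

\begin{lem}\label{gradient}
Let $(\theta,d)\in\Gamma$. At a point where $m=1$ and $Q\le0$, we have $\mathcal G\ge\frac1{160}|\nabla^\perp H|^2$.
\end{lem}

\begin{proof}
As in \cite{AB,Na,Ly}, we separate the trace parts of the symmetric tensors involved. For a vector $v$, let
\[
S(v)_{ijl}=\tfrac15(\delta_{ij}v_l+\delta_{jl}v_i+\delta_{il}v_j),\qquad D(v)=S(v)-A\otimes v.
\]
Then $S(v)$ has trace $v$ and $|S(v)|^2=\frac35|v|^2$. We have orthogonal decompositions $Z=Z^0+S(\zeta)$ and $W=W^0+S(\omega)$, with $Z^0,W^0$ symmetric and traceless. Setting $\epsilon=\frac35-c=\frac4{15}-d$, we can write
\begin{equation}\label{Gexp}
\begin{aligned}
\mathcal G={}&\theta|W^0|^2-2\lambda\langle W^0,\mathring A\otimes\omega\rangle+|Z^0|^2-2\lambda\langle Z^0,Y\rangle\\
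&+\epsilon\big(|\zeta|^2+|\omega|^2\big)+\lambda\Big(|D(\omega)|^2-|Y|^2-2\langle D(\zeta),Y\rangle\Big).
\end{aligned}
\end{equation}

Consider the first line. If $E$ is a traceless symmetric $3\times3$ matrix, the symmetrization of $E\otimes v$ has squared norm $\frac13|E|^2|v|^2+\frac23|Ev|^2$ and trace $\frac23Ev$. Since $|Ev|^2\le\frac23|E|^2|v|^2$, its traceless part has squared norm
\[
\tfrac13|E|^2|v|^2+\tfrac25|Ev|^2\le\tfrac35|E|^2|v|^2.
\]
Recalling that $Y=\sum_\alpha B^\alpha\otimes\omega^\alpha$, we deduce
\[
\langle W^0,\mathring A\otimes\omega\rangle^2\le\tfrac35a|W^0|^2|\omega|^2,\qquad\langle Z^0,Y\rangle^2\le\tfrac35b|Z^0|^2|\omega|^2.
\]
So the first line of \eqref{Gexp} is at least $-\frac35\lambda^2(\frac a\theta+b)|\omega|^2$.

To estimate the second line, we contract $D(u)$ with a vector $v$ in the last index. This gives the matrix
\[
D(u)v=\tfrac15(u\otimes v+v\otimes u)+\langle u,v\rangle\big(\tfrac15\mathrm{Id}-A\big),
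\]
which is symmetric in $u$ and $v$. If $u\perp v$, then $|D(u)v|^2=\frac2{25}|u|^2|v|^2$. For a unit vector $e$, we therefore have $|D(e)|^2=|D(e)e|^2+\frac4{25}$. Splitting $\zeta$ into its components along $e$ and orthogonal to $e$, we get from the Cauchy--Schwarz inequality
\[
|D(\zeta)e|^2\le\big(|D(e)e|^2+\tfrac2{25}\big)|\zeta|^2=\big(|D(e)|^2-\tfrac2{25}\big)|\zeta|^2.
\]
We apply this in the direction of each $\omega^\alpha$ and find
\begin{align*}
2\langle D(\zeta),Y\rangle&=2\sum_\alpha\langle D(\zeta)\omega^\alpha,B^\alpha\rangle\le2\sum_\alpha|B^\alpha||\zeta|\Big(|D(\omega^\alpha)|^2-\tfrac2{25}|\omega^\alpha|^2\Big)^{1/2}\\
&\le b|\zeta|^2+|D(\omega)|^2-\tfrac2{25}|\omega|^2.
\end{align*}
The terms $|D(\omega)|^2$ cancel in \eqref{Gexp}. Since $|Y|^2\le b|\omega|^2$, we are left with
\[
\mathcal G\ge(\epsilon-\lambda b)\big(|\zeta|^2+|\omega|^2\big)+\lambda\Big(\frac2{25}-\frac35\,\lambda\Big(\frac a\theta+b\Big)\Big)|\omega|^2.
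\]
Finally, $Q\le0$ means $\frac a\theta+b\le\frac d\theta$, and on $\Gamma$ we have $\frac d\theta\le\frac{25}{96(2\lambda+1)}$. Therefore
\[
\epsilon-\lambda b\ge\frac4{15}-(2\lambda+1)\frac d\theta\ge\frac4{15}-\frac{25}{96}=\frac1{160},\qquad\lambda\Big(\frac a\theta+b\Big)\le\frac{25}{192}<\frac2{15}.
\]
The lemma follows, because $|\nabla^\perp H|^2=|\zeta|^2+|\omega|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim3}]
By self-similarity, the maximum of $Q/m^2$ over $\sqrt{-2t}\,\Sigma$ does not depend on $t$. We denote it by $\Theta(\theta,d)$; it is a continuous function on $\Gamma$. At the endpoint $\theta=\frac54$ we have $d=\frac{125}{576}>\frac\theta6$, so $\Theta<0$ there by the pinching assumption.

Suppose that $\Theta=0$ at some point of $\Gamma$. Then $Q\le0$ along the flow, and $Q$ vanishes somewhere at each time. Undoing the normalization $m=1$, we obtain from \eqref{evQ} and the two lemmas
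\[
\tfrac12(\partial_t-\Delta)Q\le-\tfrac43m^2Q-\tfrac1{160}|\nabla^\perp H|^2.
\]
The strong maximum principle gives $Q\equiv0$, and hence $\nabla^\perp H\equiv0$. By \eqref{shr}, the function $\frac12\Delta|x|^2=\dv X=3-m^2$ is constant on $\Sigma$. It must vanish, so $|x|$ is constant and $X\equiv0$. The first identity in \eqref{shr} now shows that $a\equiv0$, and $Q\equiv0$ implies $b=d\,m^2/\theta>0$. Then $\mathcal R<0$ by Lemma \ref{reaction}, while $\mathcal G\ge0$. This is incompatible with \eqref{evQ} and $Q\equiv0$.

Since $\Gamma$ is connected, we conclude that $\Theta<0$ on all of $\Gamma$. Letting $d\to0$ along $\Gamma_2$, we find $a=b=0$. Thus $\Sigma$ is totally umbilical, and it is a round sphere.
\end{proof}

\end{document}
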